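\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\eu}{eu}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathbf V}
\newcommand{\KK}{\mathfrak K}
\newcommand{\B}{\mathrm B}
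\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[Reductions of Banach space representations]{A short proof of Colmez's conjecture on reductions of Banach space representations of $\GL_2(\Qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the theorem of Pa\v{s}k\={u}nas, conjectured by Colmez, which describes the reduction modulo $p$ of an absolutely irreducible admissible unitary Banach space representation of $\GL_2(\Qp)$ for $p\ge5$. The proof uses no Galois representations, $(\varphi,\Gamma)$-modules or $p$-adic Hodge theory. Its main step is the computation of a $2\times2$ determinant attached to the Hecke recurrence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G:=\GL_2(\Qp)$ and let $P$ be its upper triangular subgroup. We fix a finite extension $L/\Qp$, and write $\OO$ for its valuation ring, $\varpi$ for a generator of the maximal ideal and $k:=\OO/\varpi$. Let $\omega$ be the reduction of the character $x\mapsto x|x|$ of $\Qp^\times$. For smooth mod $p$ characters $\chi_1,\chi_2$ of $\Qp^\times$ put
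$$\pi\{\chi_1,\chi_2\}:=(\Ind_P^G\chi_1\otimes\chi_2\omega^{-1})^{ss}\oplus(\Ind_P^G\chi_2\otimes\chi_1\omega^{-1})^{ss}.$$
Our aim is a new proof of the main theorem of \cite{image}.

\begin{thm}[Pa\v{s}k\={u}nas]\label{main}
Let $p\ge5$. Let $\Pi$ be an admissible unitary $L$-Banach space representation of $G$, which is absolutely irreducible and has a central character. For every open bounded $G$-invariant lattice $\Theta\subset\Pi$, the representation $\Theta/\varpi$ has finite length and falls under one of the following cases:
\begin{itemize}
\item[(i)] it is supersingular and absolutely irreducible;
\item[(ii)] its semisimplification embeds into $\pi\{\chi_1,\chi_2\}$ for some smooth characters $\chi_1,\chi_2:\Qp^\times\to k^\times$;
\item[(iii)] it is irreducible, and over the quadratic extension $l$ of $k$ it becomes isomorphic to $\pi\{\chi,\chi^\sigma\}$, where $\chi\neq\chi^\sigma$ are $\Gal(l/k)$-conjugate characters $\Qp^\times\to l^\times$.
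\end{itemize}
The representation $\Pi$ is ordinary precisely when (ii) holds with a proper embedding.
\end{thm}

Here \emph{ordinary} means a subquotient of the continuous parabolic induction of a unitary character. We have stated the theorem in the form of \cite[Thm.~11.1]{image}. Case (iii), which is not listed in \cite[Thm.~1.1]{image}, turns into case (ii) over the unramified quadratic extension of $L$. For Colmez's functor $\VV$ one obtains:

\begin{cor}\label{dimV}
For $\Pi$ as in Theorem \ref{main}, the dimension of $\VV(\Pi)$ is at most $1$ if $\Pi$ is ordinary, and is $2$ otherwise.
\end{cor}

The original proof computes the endomorphism rings of injective envelopes, one block at a time, by comparing them with Galois deformation rings. This also determines the centres of the blocks, which we do not consider.

A shorter proof, valid for all $p$, was found by Colmez, Dospinescu and Pa\v{s}k\={u}nas \cite[Thms.~1.4, 1.9]{CDP}, and it is the closest precursor of ours. They transfer a bound on multiplicities from completions of locally algebraic principal series to all $\Pi$, by means of a polynomial identity. The bound itself comes from the theorem of Berger--Breuil \cite{BB} and the compatibility of the $p$-adic and mod $p$ correspondences \cite{berger}, and so rests on $(\varphi,\Gamma)$-modules and $p$-adic Hodge theory. They also use the list of blocks, and they deduce the criterion for being ordinary from the injectivity of the $p$-adic correspondence.

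We keep the idea of a polynomial identity and dispense with the other ingredients just named. The bound is proved directly, by linear algebra. What we take from the literature is stated in \S\ref{prelim} and \S\ref{ordrecall}: the classification of irreducible mod $p$ representations, basic facts on admissibility, Schur's lemma, Emerton's ordinary parts, and the dimension of the space of self-extensions of one principal series. No result of \cite{image} or \cite{CDP} is used.

\subsection{A sketch of proof}
Give an absolutely irreducible mod $p$ representation the \emph{weight} $2$ if it is supersingular, $1$ if it is a principal or special series, and $0$ if it is a character. Let $d(\tau)$ be the total weight of the constituents of $\tau$. The main point is the inequality $d(\Theta/\varpi)\le2$, which we prove for all $p$. There are three steps.

First we bound the weight of the reduction of a lattice generated by a $\GL_2(\Zp)$-algebraic Hecke eigenvector (Theorem \ref{key}). Let $u:=\mat1101$. The weight is at most the rank over $k[[u-1]]$ of the dual of the part of the reduction coming from one half of the Bruhat--Tits tree. An integral linear form on the lattice gives a generating series at each level of the tree. Two forms give a Wronskian at each level, which is a polynomial with integral coefficients. The Hecke relation shows that its value at $1$ changes by a unit from one level to the next. Cramer's rule and the compactness of $\OO[[u-1]]$ then produce a non-trivial relation between any three forms.

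Next we embed $\Pi$ into an admissible representation in which algebraic vectors are dense. Together with the first step, this shows that the endomorphisms of a suitable injective object $J$ satisfy the identity $[[x,y]^2,z]=0$ of $2\times2$ matrices on $\Hom_G(\Pi/\Theta,J)$. If $d(\Theta/\varpi)\ge3$, then Schur's lemma produces $3\times3$ matrices violating this identity (Theorem \ref{bound}).

Finally, if $\Pi$ is not ordinary, the Euler characteristic of the ordinary parts of $\Theta/\varpi$ vanishes. Combined with the bound, this leaves very few possibilities for $\Theta/\varpi$ (Proposition \ref{shape}).

The Wronskian argument in this setting appears to be new. It has relatives in Iwasawa theory: the three-term recurrence is that of Mazur--Tate elements, which Sprung \cite{sprung} solves in weight two by a pair of bounded power series, and determinants equal to a bounded series times logarithmic factors are familiar from Perrin-Riou's theory \cite{PR}. The rank we use is an elementary form of the rank of Colmez's $(\varphi,\Gamma)$-module \cite{colmez}. In the second step, the use of $\End_G(J)$ goes back to \cite[\S4]{image} and the use of an identity and of Schur's lemma to \cite[\S2]{CDP}. The embedding is a variant of constructions in \cite[\S9]{BP} and \cite{comp,blocks}, and the density argument is Emerton's \cite[Prop.~5.4.1]{emlg}. The third step is a numerical version of the exact sequences in \cite[\S\S7.1, 10.5]{image}.

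\subsection{Organization}
After the preliminaries of \S\ref{prelim}, the first two steps are carried out in \S\ref{lattices} and \S\ref{identity}, with no assumption on $p$. In \S\ref{ordinary} we assume $p\ge5$ and carry out the third. Theorem \ref{main} is deduced in \S\ref{final}.

\section{Notation and Preliminaries}\label{prelim}

Write $P=TU$, with $T$ the diagonal torus and $U$ the unipotent radical. Let $Z\cong\Qp^\times$ be the centre of $G$ and $K:=\GL_2(\Zp)$. Let $I\subset K$ be the standard Iwahori subgroup, $I_1$ its pro-$p$ radical and $\KK$ its normalizer in $G$. Put
$$s:=\mat0110,\qquad t:=\mat p001,\qquad u^b:=\mat1b01\ \ (b\in\Qp),\qquad u:=u^1,$$
so that $tu^b=u^{pb}t$. We abbreviate $\Ind_P^G$ to $\Ind$. For a continuous character $\zeta:Z\to\OO^\times$, let $\Mod_\zeta$ be the category of smooth representations of $G$ on torsion $\OO$-modules on which $Z$ acts by $\zeta$. It is a Grothendieck category, so it has injective envelopes.

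\subsection{Banach space representations}
Let $\Pi$ be a unitary Banach space representation and $\Theta$ an open bounded invariant lattice. By \cite{ST}, $\Pi$ is admissible if and only if the Pontryagin dual of $\Pi/\Theta$ is finitely generated over the noetherian ring $\OO[[K]]$. Admissible representations form an abelian category, in which all morphisms have closed image. If $\Theta/\varpi$ has finite length, then by the Brauer--Nesbitt argument its semisimplification does not depend on $\Theta$. We will use Schur's lemma, which holds for any $p$-adic Lie group:
\begin{equation}\label{schur}
\End^{cont}_G(\Pi)=L\quad\text{if $\Pi$ is admissible and absolutely irreducible \cite{DS}.}
\end{equation}

For $M$ in $\Mod_\zeta$ put $\B^0(M):=\Hom_\OO(L/\OO,M)$ and $\B(M):=\B^0(M)[1/p]$. Then $\B(M)$ is a unitary Banach space representation with unit ball $\B^0(M)$, and $\B^0(M)/\varpi$ embeds into $M[\varpi]$. We have $\B(\Pi/\Theta)=\Pi$. If $M$ is divisible, a morphism $f$ with source $M$ is zero if and only if $\B(f)$ is zero.

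\subsection{Smooth representations}
Let $\Sp$ be the Steinberg representation. We call an irreducible $k$-representation of $G$ \emph{split} if it is one of the following, where $\eta:\Qp^\times\to k^\times$ and $\theta:T\to k^\times$ are smooth characters:
\begin{itemize}
\item $\eta\circ\det$, of weight $d=0$;
\item $\Sp\otimes\eta\circ\det$, or $\Ind\theta$ with $\theta\ne\theta^s$, of weight $d=1$;
\item a twist by $\eta\circ\det$ of the quotient of $\cInd_{KZ}^G\Sym^jk^2$, $0\le j\le p-1$, by the image of the Hecke operator. These are the supersingular ones, of weight $d=2$.
\end{itemize}
By \cite{BL,breuil} these are absolutely irreducible, and the constituents of a finite length representation with a central character become split over a finite extension of $k$. If $\theta=\theta^s$, then $\Ind\theta$ is a twist of an extension of $\Sp$ by the trivial character. By \cite[Thm.~3.2.4, \S4.1]{breuil}, a split supersingular representation contains linearly independent $I_1$-fixed vectors $v_1,v_2$, which $st$ interchanges up to scalars, and which generate irreducible representations of $K$ of dimensions $j_1+1$ and $j_2+1$ with $j_1+j_2=p-1$.

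An admissible smooth representation with a central character is the union of its subrepresentations of finite length \cite[Thm.~2.3.8]{ord1}.

\begin{defi}
The \emph{weight} $d(\tau)$ of a smooth $k$-representation $\tau$ is the supremum, over all finite filtrations of $\tau$ by subrepresentations, of the sum of the weights of those graded pieces which are irreducible and split.
\end{defi}

\section{Lattices in locally algebraic representations}\label{lattices}

In this section we bound the weight of the reduction of a lattice generated by a Hecke eigenvector. The result is Theorem \ref{key}.

\subsection{Halves}
Put $X:=u-1$. A smooth $k$-representation $M$ of $U\cap K$ is a $k[[X]]$-module, and so is its linear dual $M^*$. Let $\rk M:=\dim_{k((X))}M^*[1/X]$. This is additive in short exact sequences.

\begin{defi}
A \emph{half} of a smooth $k$-representation $\tau$ of $G$ is a subspace $\tau^+$, stable under $u$ and $t$, such that every $v\in\tau$ satisfies $t^nv\in\tau^+$ for large $n$.
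\end{defi}

\begin{lem}\label{half}
If $\tau^+$ is a half of $\tau$, then $d(\tau)\le\rk\tau^+$.
\end{lem}

\begin{proof}
A half induces halves on the graded pieces of any finite filtration. Since $\rk$ is additive, we may assume that $\tau$ is irreducible and split, of weight $d>0$. We claim that there are linearly independent $v_1,\dots,v_d\in\tau$ with
\begin{equation}\label{selfsimilar}
Xv_i=0,\qquad v_i\in k^\times X^{e_i}t^2v_i\quad\text{for some }e_i>0.
\end{equation}
Note that $tX=X^pt$ on $\tau$.

Let $v\in\Ind\theta$ be the function supported on $Ps(U\cap K)$ and equal to $1$ on $s(U\cap K)$. Then $X^{p-1}tv=\sum_{b=0}^{p-1}u^btv=\theta(sts)v$. Applying this twice gives \eqref{selfsimilar} for principal series. It also does so for special series, in which $v$ has non-zero image.

If $\tau$ is supersingular, take $v_1,v_2$ as in \S\ref{prelim}. In a twist of $\Sym^jk^2$ with $j\le p-1$, the operator $X^js$ multiplies the $I_1$-fixed vector by $\pm j!\neq0$. Since $tv_1\in k^\times sv_2$ and $tv_2\in k^\times sv_1$, we get $X^{j_2}tv_1\in k^\times v_2$ and $X^{j_1}tv_2\in k^\times v_1$. This gives \eqref{selfsimilar} with $e_1=j_1+pj_2$ and $e_2=j_2+pj_1$.

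Iterating \eqref{selfsimilar} we find $v_i\in X^nk[X]t^{2n}v_i$ for all $n$. Hence $v_i\in X^N\tau^+$ for all $N$. Choose linear forms $\lambda_i$ on $\tau^+$ with $\lambda_i(v_j)=\delta_{ij}$. Suppose that $\sum_iX^Nf_i\lambda_i=0$ with $f_i\in k[[X]]$. Evaluating at a vector $v_j'\in\tau^+$ with $X^Nv_j'=v_j$ gives $f_j(0)=0$, for every $j$. Thus $\lambda_1,\dots,\lambda_d$ are linearly independent over $k[[X]]$.
\end{proof}

\subsection{The Wronskian}
Let $W:=\Sym^rL^2\otimes\det^m$ with $r\ge0$ and $m\in\ZZ$, and let $W^0\subset W$ be the $K$-stable lattice $\Sym^r\OO^2$. Let $\mathcal V$ be a unitary Banach space representation of $G$ with central character $\zeta$. The group $G$ acts on $\Hom_L(W,\mathcal V)$ by conjugation. On the $K$-invariants $\Hom_K(W,\mathcal V)$ we have the Hecke operator
$$T_p\phi:=\sum_{b=0}^{p-1}u^bt\phi+\mat100p\phi .$$

\begin{thm}\label{key}
Let $\phi\in\Hom_K(W,\mathcal V)$ be an eigenvector of $T_p$, and let $\Xi$ be the $\OO[G]$-submodule of $\mathcal V$ generated by $\phi(W^0)$. Then $d(\Xi/\varpi)\le2$.
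\end{thm}

The proof takes up the rest of the section. The representation $\Xi/\varpi$ is smooth, because $W^0/\varpi$ is. Since $\Xi$ is bounded, it embeds into its $\varpi$-adic completion, and lifts of a basis of $\Xi/\varpi$ form an orthonormal basis of this completion. Therefore $\Xi^d:=\Hom_\OO(\Xi,\OO)$ separates the points of $\Xi[1/p]$ and surjects onto the dual of $\Xi/\varpi$.

Let $a$ be the eigenvalue and put $\phi_n:=t^n\phi$. The scalar matrix $p$ acts on $\Hom_L(W,\mathcal V)$ by $c:=\zeta(p)p^{-r-2m}$. For $n\ge0$ the vector $\phi_n$ is fixed by $u^{p^n}$, and applying $t^n$ to the equation $T_p\phi=a\phi$ gives
\begin{equation}\label{rec}
\sum_{b=0}^{p-1}u^{bp^n}\phi_{n+1}=a\phi_n-c\phi_{n-1}.
\end{equation}
Let $y\in W^0$ be a non-zero lowest weight vector, so that $ty=p^my$ and $W=L[u]y$. Put
$$x:=(u-1)^ry\neq0,\qquad w_n:=t^n(\phi(y))=p^{nm}\phi_n(y)\in\Xi.$$
For $n\ge1$ let $S_n:=L[u]\phi_n+L[u]\phi_{n-1}$ and $V_n:=S_n\otimes_LW$. We let $u$ act diagonally on $V_n$, so that the evaluation map $V_n\to\Xi[1/p]$ is $u$-equivariant. Finally, put
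$$Q_n:=(Y-1)^{r+1}(Y^{p^n}-1)^{r+1}\in\ZZ[Y].$$

\begin{lem}\label{Vn}
We have $S_n\subset S_{n+1}$. The $L[u]$-module $V_n$ is generated by $\phi_n\otimes y$ and $\phi_{n-1}\otimes y$, and the characteristic polynomial of $u$ on it divides $Q_n$.
\end{lem}

\begin{proof}
The inclusion follows from \eqref{rec}, as $c\ne0$. By \eqref{rec} again, $S_{n+1}/S_n$ is a cyclic module killed by $(Y^{p^{n+1}}-1)/(Y^{p^n}-1)$. The characteristic polynomial of $u$ on $S_1$ divides $(Y-1)(Y^p-1)$. By induction, the one on $S_n$ divides $(Y-1)(Y^{p^n}-1)$.

Now $u$ has finite order on $S_n$ and is unipotent on $W$, which has dimension $r+1$. This proves the last assertion. It also shows that $u\otimes1$ and $1\otimes u$ are the semisimple and unipotent parts of $u$ on $V_n$. They are therefore polynomials in $u$, which gives the assertion about generators.
\end{proof}

For $\ell\in\Xi^d$ and $j\ge0$ define
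$$F_j(\ell):=\sum_{i\ge0}\ell(u^iw_j)\,Y^{-i-1}\in\OO[[Y^{-1}]].$$
This is the expansion at infinity of the rational function $\ell((Y-u)^{-1}w_j)$. For $\ell,\ell'\in\Xi^d$ and $n\ge1$ define the \emph{Wronskian}
$$\Delta_n(\ell,\ell'):=Q_n\cdot\bigl(F_n(\ell)F_{n-1}(\ell')-F_n(\ell')F_{n-1}(\ell)\bigr)\in\OO((Y^{-1})).$$
Let $\bar\phi_j:=p^{-j}\sum_{b=0}^{p^j-1}u^b\phi_j$ be the projection of $\phi_j$ to the $u$-invariants, and put
$$\delta_n(\ell,\ell'):=\ell(\bar\phi_n(x))\,\ell'(\bar\phi_{n-1}(x))-\ell'(\bar\phi_n(x))\,\ell(\bar\phi_{n-1}(x)).$$

\begin{lem}\label{wronskian}
The series $\Delta_n(\ell,\ell')$ is a polynomial in $\OO[Y]$. Its value at $Y=1$ is $\zeta(p)^{n-1}p^{r+1+m}\delta_1(\ell,\ell')$.
\end{lem}

\begin{proof}
The expression in brackets is an $L$-linear combination of $2\times2$ minors of the matrix of $(Y-u)^{-1}$ on $V_n$. By Jacobi's formula, such a minor multiplied by $\det(Y-u)$ is, up to sign, a minor of $Y-u$. So $\Delta_n(\ell,\ell')$ is a polynomial by Lemma \ref{Vn}. Its coefficients lie in $\OO$ by construction.

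The difference $\phi_j-\bar\phi_j$ has no component in the eigenspace of $u$ for the eigenvalue $1$. Hence $(Y-u)^{-1}(\phi_j\otimes y)$ differs from
$$\sum_{i=0}^r(Y-1)^{-i-1}\,\bar\phi_j\otimes(u-1)^iy$$
by a function regular at $Y=1$. Thus $(Y-1)^{r+1}F_j(\ell)$ takes the value $p^{jm}\ell(\bar\phi_j(x))$ at $Y=1$. Since $Q_n/(Y-1)^{2r+2}$ takes the value $p^{n(r+1)}$ there, we obtain
$$\Delta_n(\ell,\ell')(1)=p^{n(r+1)+(2n-1)m}\,\delta_n(\ell,\ell').$$
Projecting \eqref{rec} to the $u$-invariants gives $p\bar\phi_{n+1}=a\bar\phi_n-c\bar\phi_{n-1}$, and so $\delta_{n+1}=(c/p)\delta_n$. In passing from $n$ to $n+1$, the value at $1$ is therefore multiplied by $p^{r+1+2m}c/p=\zeta(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\Xi^+:=\sum_{n\ge0}\OO[u]\,t^n(\phi(W^0))$, and let $\tau^+$ be its image in $\Xi/\varpi$. By the Iwasawa decomposition, $G$ is the union of the sets $u^bt^jKZ$ with $j\in\ZZ$ and $0\le b\in\ZZ[1/p]$. As $t^nu^bt^j=u^{p^nb}t^{n+j}$, we see that $\tau^+$ is a half of $\Xi/\varpi$. By Lemma \ref{half} it suffices to show that $\rk\tau^+\le2$.

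Suppose first that $\delta_1$ vanishes identically. Then $\bar\phi_1(x)$ and $\phi(x)$ are linearly dependent. A non-zero element of $\Hom_L(W,\mathcal V)$ fixed by an open subgroup is injective, because $W$ is irreducible under that subgroup. Hence $\bar\phi_1\in L\phi$, and \eqref{rec} for $n=0$ gives $t^{-1}\phi\in L\phi$. Then $\Xi^+$ is a bounded submodule of $\phi(W)$, so $\tau^+$ is finite and $\rk\tau^+=0$.

Now suppose that $\delta_1\neq0$. Take three linear forms on $\tau^+$ and lift them to $\ell_1,\ell_2,\ell_3\in\Xi^d$. Choose $\ell_1',\ell_2'$ with $\delta_1(\ell_1',\ell_2')\ne0$. Then $\delta_1(\ell_1+z\ell_1',\ell_2+z\ell_2')$ is a non-zero polynomial in $z$, so it is non-zero for some $z\in\varpi\OO$. After changing the lifts we may thus assume that $\delta_1(\ell_1,\ell_2)\ne0$. Put
$$f_{n,1}:=\Delta_n(\ell_2,\ell_3),\qquad f_{n,2}:=\Delta_n(\ell_3,\ell_1),\qquad f_{n,3}:=\Delta_n(\ell_1,\ell_2).$$
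Expanding a $3\times3$ determinant with two equal rows gives
$$\sum_{i=1}^3f_{n,i}\,F_j(\ell_i)=0\qquad\text{for }j\in\{n-1,n\}.$$
For a polynomial $f$, the coefficient of $Y^{-1}$ in $fF_j(\ell)$ is $\ell(f(u)w_j)$. Hence the linear form $\sum_i\ell_i\circ f_{n,i}(u)$ vanishes on $L[u]w_n+L[u]w_{n-1}$. By Lemma \ref{Vn} this space is the image of $V_n$. These images increase with $n$, and their union contains $\Xi^+$.

Embed $\OO[Y]$ into the compact ring $\OO[[X]]$ by $Y=1+X$. Along a subsequence of the $n$, each $f_{n,i}$ converges to some $f_i\in\OO[[X]]$. By Lemma \ref{wronskian} the constant terms of the $f_{n,3}$ all have the same non-zero absolute value, so $f_3\neq0$. Each $v\in\Xi^+$ is killed by some $Q_n(u)$, and $Q_n$ is a distinguished polynomial in $X$. So $\OO[[X]]$ acts continuously on the finitely generated $\OO$-module $\OO[u]v$, and in the limit we get
$$\ell_1(f_1v)+\ell_2(f_2v)+\ell_3(f_3v)=0\qquad\text{for all }v\in\Xi^+.$$
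Divide the $f_i$ by the largest power of $\varpi$ dividing all three, and reduce modulo $\varpi$. This gives a non-trivial $k[[X]]$-linear relation between the three given forms on $\tau^+$. Hence $\rk\tau^+\le2$.
\end{proof}

\section{A polynomial identity}\label{identity}

In this section we pass from the lattices of \S\ref{lattices} to arbitrary irreducible representations. Until Theorem \ref{bound} we fix $\zeta$ and assume that
\begin{equation}\label{algcentral}
\zeta(z)=z^e\quad\text{for all }z\in\Zp^\times,\quad\text{where }e\in\{0,1\}.
\end{equation}

\subsection{Density of algebraic vectors}
For $H\in\{KZ,IZ,\KK\}$ let $C(H)$ be the module of locally constant functions $f:H\to L/\OO$ with $f(zh)=\zeta(z)f(h)$ for $z\in Z$. The group $H$ acts by right translation. For every smooth torsion representation $M$ of $H$ with central character $\zeta$ we have $\Hom_H(M,C(H))=\Hom_\OO(M,L/\OO)$. Hence $C(H)$ is injective among such representations.

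\begin{lem}\label{embed}
Let $\Pi$ be an admissible unitary Banach space representation with central character $\zeta$, and let $\Theta$ be an open bounded invariant lattice. Then $\tau:=\Pi/\Theta$ embeds into an object $\Omega$ of $\Mod_\zeta$ whose restriction to $KZ$ is a finite direct sum of copies of $C(KZ)$.
\end{lem}

\begin{proof}
A system of $n$ generators of the dual of $\tau$ over $\OO[[I]]$ gives equivariant embeddings of $\tau$ into $C(KZ)^n$ and into $C(\KK)^n$. The group $IZ$ has index $p+1$ in $KZ$ and index $2$ in $\KK$. Therefore $C(KZ)^{2n}$ and $C(\KK)^{(p+1)n}$ both restrict to $\Omega':=C(IZ)^{2(p+1)n}$. In this way $\Omega'$ acquires actions of $KZ$ and of $\KK$ which agree on $IZ$. It also receives a $KZ$-equivariant embedding $\iota_0$ and a $\KK$-equivariant embedding $\iota_1$ of $\tau$.

By injectivity there are $\beta_0,\beta_1\in\End_{IZ}(\Omega')$ with $\beta_0\iota_0=\iota_1$ and $\beta_1\iota_1=\iota_0$. The $IZ$-automorphism
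$$\gamma:=\begin{pmatrix}1&-\beta_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\beta_0&1\end{pmatrix}$$
of $\Omega:=\Omega'\oplus\Omega'$ carries $(\iota_0,0)$ to $(0,\iota_1)$. Let $KZ$ act diagonally on $\Omega$, and let $g\in\KK$ act by $\gamma^{-1}g\gamma$. These actions agree on $IZ$, and $(\iota_0,0)$ is equivariant for both. Since $G$ is the amalgam of $KZ$ and $\KK$ along $IZ$ \cite[Ch.~II, \S1]{trees}, they define the required action of $G$.
\end{proof}

\begin{lem}\label{dense}
Let $\Omega$ be as in Lemma \ref{embed}, and let $W$ run over the representations $\Sym^rL^2\otimes\det^m$ with $r+2m=e$. Each $\Hom_K(W,\B(\Omega))$ is finite dimensional, and the images of all these homomorphisms span a dense subspace of $\B(\Omega)$.
\end{lem}

\begin{proof}
As a representation of $K$, $\B(\Omega)$ is a finite sum of copies of the space $\mathcal C_e$ of continuous functions $f:K\to L$ with $f(zg)=z^ef(g)$ for $z\in\Zp^\times$. We have $\Hom_K(W,\mathcal C_e)\cong W^*$. The regular functions on $\GL_2$ which are homogeneous of degree $e$ form a direct sum of copies of the representations $W$, so it is enough to show that they are dense in $\mathcal C_e$.

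For $e=0$ they form an algebra separating the points of $K/\Zp^\times$, and the Stone--Weierstrass theorem \cite{kaplansky} applies. The case $e=1$ follows, since $\mathcal C_1=g_{11}\mathcal C_0+g_{12}\mathcal C_0$: at every point of $K$ one of the matrix entries $g_{11},g_{12}$ is a unit.
\end{proof}

\subsection{Hall's identity}
Let $\Sigma$ be a finite set of pairwise non-isomorphic split irreducible objects of $\Mod_\zeta$. Let $J$ be an injective envelope of $\bigoplus_{\rho\in\Sigma}\rho^{\oplus d(\rho)}$ in $\Mod_\zeta$, and put $E:=\End_G(J)$.

\begin{lem}\label{eigen}
For every $W$ and every finite extension $L'/L$, the eigenspaces of $T_p$ on $\Hom_K(W,\B(J))\otimes_LL'$ have dimension at most $2$.
\end{lem}

\begin{proof}
Let $\OO'$, $\varpi'$, $k'$ be attached to $L'$, and put $\mathcal J^0:=\B^0(J)\otimes_\OO\OO'$. Then $\mathcal J^0/\varpi'$ embeds into $J':=J[\varpi]\otimes_kk'$. A finite sum of essential extensions is essential, so $J'$ is an essential extension of $\bigoplus_{\rho\in\Sigma}(\rho\otimes_kk')^{\oplus d(\rho)}$.

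We claim that $\dim_{k'}\Hom_G(\tau,J')\le d(\tau)$ for every smooth $k'$-representation $\tau$ of finite weight. Choose a filtration of $\tau$ attaining the weight. For a split irreducible graded piece the inequality is clear. By maximality, no other graded piece has a split subquotient of positive weight, so it admits no non-zero map to $J'$. The claim follows by left exactness.

Let $\phi^1,\dots,\phi^n$ be linearly independent eigenvectors with the same eigenvalue, scaled so that they map $W^0$ into $\mathcal J^0$. Apply Theorem \ref{key} over $L'$ to the eigenvector $\phi:=(\phi^1,\dots,\phi^n)$, which has values in $\mathcal J^0[1/p]^n$. We obtain $\Xi\subset(\mathcal J^0)^n$ with $d(\Xi/\varpi')\le2$. The $\OO'$-module $\mathcal H:=\Hom_{\OO'[G]}(\Xi,\mathcal J^0)$ is $\varpi'$-adically separated, and $\mathcal H/\varpi'$ embeds into $\Hom_G(\Xi/\varpi',J')$. By the claim, $\mathcal H$ embeds into a module generated by two elements, namely its completion. The $n$ projections are linearly independent elements of $\mathcal H$, so $n\le2$.
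\end{proof}

\begin{prop}\label{hall}
Let $\tau=\Pi/\Theta$ be as in Lemma \ref{embed}. For all $e_1,e_2,e_3\in E$, the element $h:=[[e_1,e_2]^2,e_3]$ annihilates $\Hom_G(\tau,J)$.
\end{prop}

\begin{proof}
The identity $[[x,y]^2,z]=0$ holds for $2\times2$ matrices over any commutative ring $R$, since a matrix of trace zero has scalar square. It then also holds in $\End_R(N)$ for any quotient $N$ of $R^2$, because endomorphisms of $N$ lift to $R^2$.

Let $q\in L[T_p]$ be a non-zero polynomial and let $N$ be its kernel on $\Hom_K(W,\B(J))$. By Lemma \ref{eigen}, $N$ is finite dimensional and $T_p$ has at most two Jordan blocks on it for each eigenvalue. So $N$ is generated by two elements over $L[T_p]$. The action of $E$ commutes with $T_p$, and hence $h$ annihilates $N$.

Let $f\in\Hom_G(\tau,J)$. As $J$ is injective, $f$ extends to $\tilde f:\Omega\to J$. By Lemma \ref{dense}, each $\phi\in\Hom_K(W,\B(\Omega))$ is killed by a non-zero polynomial in $T_p$. The same is then true of $\B(\tilde f)\circ\phi$, so that $\B(h\tilde f)\circ\phi=0$. By density $\B(h\tilde f)=0$. Since $\Omega$ is divisible, $h\tilde f=0$.
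\end{proof}

\subsection{The bound}

\begin{thm}\label{bound}
Let $p$ be any prime. Let $\Pi$ be an absolutely irreducible admissible unitary $L$-Banach space representation of $G$ with central character $\zeta$, and let $\Theta$ be an open bounded invariant lattice. Then $d(\Theta/\varpi)\le2$.
\end{thm}

\begin{proof}
Extending $L$ or twisting $\Pi$ does not decrease the weight. Choose $e\in\{0,1\}$ with $\zeta(-1)=(-1)^e$. The character $z^e\zeta(z)^{-1}$ of $\Zp^\times$ is trivial on $-1$, so over a finite extension of $L$ it is a square. After twisting we may therefore assume \eqref{algcentral}.

Suppose that $\Theta/\varpi$ has a finite filtration whose split irreducible graded pieces have total weight at least $3$. Let $\Sigma$ be the set of isomorphism classes of these pieces, and let $J$ and $E$ be as above. Put $\tau:=\Pi/\Theta$, so that $\tau[\varpi]\cong\Theta/\varpi$. Since $J$ is injective, $\Hom_G(\tau[\varpi],J)$ contains three linearly independent elements, and they extend to $f_1,f_2,f_3\in\Hom_G(\tau,J)$. The module $\Hom_G(\tau,J)$ is torsion free, as $\tau$ is divisible. It follows that the $f_i$ are linearly independent over $\OO$.

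Let $\kappa$ be the kernel of
$$f:\tau^3\to J,\qquad(v_1,v_2,v_3)\mapsto f_1(v_1)+f_2(v_2)+f_3(v_3).$$
The dual of $\kappa$ is noetherian over $\OO[[K]]$, so $\varpi^N\kappa$ is divisible for some $N$. Suppose that $\varpi^N\kappa\neq0$. Then the kernel $\B(\kappa)$ of $\B(f)$ is a non-zero closed subrepresentation of $\Pi^3$, and so it contains a copy of $\Pi$. By \eqref{schur} this copy is embedded by a non-zero vector $(c_1,c_2,c_3)$, which we may take in $\OO^3$. Then $\sum c_if_i=0$, a contradiction. Hence $\varpi^N\kappa=0$.

For a matrix $A=(a_{ij})\in M_3(\OO)$, the map $(v_j)_j\mapsto\varpi^N\sum_{i,j}a_{ij}f_i(v_j)$ kills $\kappa$. As $J$ is injective, this map equals $e_A\circ f$ for some $e_A\in E$. Thus $e_A$ preserves $\OO f_1\oplus\OO f_2\oplus\OO f_3$ and acts on it by the matrix $\varpi^NA$. But the matrix units satisfy $[[E_{12},E_{21}]^2,E_{13}]=E_{13}\neq0$. This contradicts Proposition \ref{hall}.
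\end{proof}

\begin{cor}\label{finite}
In the situation of Theorem \ref{bound}, $\Theta/\varpi$ has finite length.
\end{cor}

\begin{proof}
Let $\tau_0\subset\Theta/\varpi$ be a subrepresentation of finite length. Theorem \ref{bound}, applied over an extension of $L$ which splits the constituents of $\tau_0$, shows that at most two of them are infinite dimensional. Choose $\tau_0$ so that their number is maximal. The quotient of $\Theta/\varpi$ by $\tau_0$ is then a union of finite dimensional subrepresentations. On these $\SL_2(\Qp)$ acts trivially, since it is contained in every open normal subgroup of $G$. Hence the open subgroup $\SL_2(\Qp)(Z\cap I_1)$ acts trivially on the quotient. Being admissible, the quotient is finite dimensional.
\end{proof}

\section{Ordinary parts}\label{ordinary}

From now on $p\ge5$, and $\Pi$ and $\Theta$ are as in Theorem \ref{main}. In this section we determine the constituents of $\Theta/\varpi$ when $\Pi$ is not ordinary.

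\subsection{Recollections}\label{ordrecall}
Let $\varepsilon(x):=x|x|$. For a representation $V$ of $T$ put $V^\dagger:=V^s\otimes(\varepsilon\otimes\varepsilon^{-1})$. This is an involution, and
$$(\chi_1\otimes\chi_2\omega^{-1})^\dagger=\chi_2\otimes\chi_1\omega^{-1}.$$
We write $\Ord M$ for the $s$-conjugate of Emerton's $\Ord_PM$, and $M_U$ for the coinvariants. Both functors commute with finite extension of scalars. We use the following facts about admissible smooth representations over $\OO/\varpi^n$.

\begin{itemize}
\item[(O1)] The functors $M\mapsto\Ord M$ and $M\mapsto M_U$ are right and left adjoint to $\Ind$, and $\Ord\Ind V\cong V\cong(\Ind V)_U$ \cite[\S\S4.3--4.4]{ord1}, \cite[\S4.2]{ord2}.
\item[(O2)] A short exact sequence $0\to M'\to M\to M''\to0$ gives an exact sequence \cite[\S\S3.3, 3.6]{ord2}
$$0\to\Ord M'\to\Ord M\to\Ord M''\to(M'_U)^\dagger\to(M_U)^\dagger\to(M''_U)^\dagger\to0.$$
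\item[(O3)] The pair $(\Ord M,M_U)$ is $(0,\eta\otimes\eta)$ for $M=\eta\circ\det$. It is $(\eta\otimes\eta,0)$ for $M=\Sp\otimes\eta\circ\det$, and $(0,0)$ for $M$ supersingular \cite[\S\S4.1--4.2]{ord2}.
\item[(O4)] If $\theta:T\to k^\times$ satisfies $\theta=\theta^\dagger$, then the self-extensions of $\Ind\theta$ among smooth $k$-representations with a central character form a space of dimension $2$ \cite[Thm.~11.5]{ext}.
\end{itemize}
In particular, $\Ord M$ and $M_U$ are finite when $M$ has finite length.

\subsection{Ordinary representations}
Put
$$A:=\varinjlim_n\Ord\bigl((\Pi/\Theta)[\varpi^n]\bigr),\qquad C:=\varprojlim_n\,(\Theta/\varpi^n)_U.$$
Then $A[\varpi^n]\cong\Ord(\Theta/\varpi^n)$ and $C/\varpi^n\cong(\Theta/\varpi^n)_U$, and these are finite by Corollary \ref{finite}.

\begin{lem}\label{infinite}
If $A$ or $C$ is infinite, then $\Pi$ is ordinary.
\end{lem}

\begin{proof}
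The spaces $V':=\Hom_\OO(L/\OO,A)[1/p]$ and $V'':=C[1/p]$ are unitary representations of $T$ over $L$. Their dimensions are at most $\dim_k\Ord(\Theta/\varpi)$ and $\dim_k(\Theta/\varpi)_U$, and by assumption one of them is non-zero.

Over a finite extension $L'$ of $L$, some unitary character $\psi$ is a subrepresentation of $V'$ or a quotient of $V''$. Applying (O1) modulo each power of $\varpi$, we obtain a non-zero map $\Ind\psi\to\Pi_{L'}$ or $\Pi_{L'}\to\Ind\psi$. So $\Pi_{L'}$ is a quotient or a subrepresentation of $\Ind\psi$, and the semisimplification of its reduction embeds into $(\Ind\bar\psi)^{ss}$. By (O1)--(O3), it follows that $V'$ and $V''$ have dimension at most $1$. We may therefore take $L'=L$.
\end{proof}

\begin{lem}\label{single}
If $\Theta/\varpi\cong\Ind\theta$ with $\theta=\theta^\dagger$, then $C$ is infinite.
\end{lem}

\begin{proof}
By (O1) it suffices to show that $\Theta/\varpi^n\cong\Ind\theta_n$ for every $n$, where $\theta_n:T\to(\OO/\varpi^n)^\times$ is a smooth character. Suppose that this holds for $n$. Since $T\cong Z\times\ZZ\times\mu_{p-1}\times\Zp$, we may lift $\theta_n$ to a smooth character $\theta'$ modulo $\varpi^{n+1}$ which agrees with the central character of $\Pi$ on $Z$.

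Both $\Theta/\varpi^{n+1}$ and $\Ind\theta'$ are free over $\OO/\varpi^{n+1}$, so the given isomorphism modulo $\varpi^n$ lifts to an $\OO$-linear isomorphism between them. Under it the two actions of $g\in G$ differ by $\varpi^nc(g)$, where $c(g)\in\End_k(\Ind\theta)$ and $c(gg')=c(g)g'+gc(g')$. The cocycle $c$ defines a smooth self-extension of $\Ind\theta$ with a central character. If this extension splits, then the lift can be corrected to a $G$-equivariant one.

Let $\lambda:T/Z\to k$ be a continuous homomorphism. Replacing $\theta'$ by $\theta'(1+\varpi^n\lambda)$ changes the class of $c$, up to sign, by the induction of the self-extension of $\theta$ defined by $\lambda$. By (O1), this induced extension splits only if $\lambda=0$. The $\lambda$ form a space of dimension $2$, so by (O4) every class arises in this way. Hence we may choose $\theta'$ so that the class of $c$ is zero.
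\end{proof}

\subsection{The Euler characteristic}

\begin{prop}\label{shape}
Suppose that $A$ and $C$ are finite and that all the constituents of $\Theta/\varpi$ are split. Then either $\Theta/\varpi$ is irreducible and supersingular, or $(\Theta/\varpi)^{ss}\cong\pi\{\chi_1,\chi_2\}$ for some $\chi_1,\chi_2:\Qp^\times\to k^\times$.
\end{prop}

\begin{proof}
For $M$ of finite length with split constituents put
$$\eu(M):=[\Ord M]-[(M_U)^\dagger],$$
an element of the free abelian group on the smooth characters $T\to k^\times$. By (O2) this is additive in $M$. By assumption $n\eu(\Theta/\varpi)=\eu(\Theta/\varpi^n)$ takes only finitely many values as $n$ varies. Hence $\eu(\Theta/\varpi)=0$.

In the Grothendieck group, a special series is a principal series minus a character. So we may write
$$[\Theta/\varpi]=[\rho]+\sum_{i=1}^n[\Ind\theta_i]+\sum_\eta n_\eta[\eta\circ\det],\qquad n_\eta\in\ZZ,$$
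where $\rho$ is the sum of the supersingular constituents. Theorem \ref{bound} says that $d(\rho)+n\le2$. By (O1) and (O3), the equation $\eu(\Theta/\varpi)=0$ reads
$$\sum_{i=1}^n\bigl([\theta_i]-[\theta_i^\dagger]\bigr)=\sum_\eta n_\eta[(\eta\otimes\eta)^\dagger].$$
The left hand side changes sign under $\dagger$, so the right hand side does too. Since $p\ge5$ we have $\omega\neq\omega^{-1}$, and so no character $\eta\otimes\eta$ occurs on the right. Hence no $(\eta\otimes\eta)^\dagger$ occurs either. Thus all $n_\eta$ vanish, and the multiset of the $\theta_i$ is stable under $\dagger$.

If $n=0$, then $\Theta/\varpi$ is irreducible and supersingular. If $n>0$, then $\rho=0$, and we are done when $n=2$ and $\theta_2=\theta_1^\dagger$. In the remaining cases the $\theta_i$ are distinct and fixed by $\dagger$. In particular each $\rho_i:=\Ind\theta_i$ is irreducible. Lemma \ref{single} excludes $n=1$.

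Suppose that $n=2$, and consider an extension $0\to\rho_2\to M\to\rho_1\to0$ over $\OO$. The connecting map $\theta_1\to\theta_2^\dagger=\theta_2$ in (O2) is zero, so $\Ord M$ is an extension of $\theta_1$ by $\theta_2$. This extension splits, as $T$ is commutative and $\theta_1\neq\theta_2$. By (O1) we get a non-zero map $\rho_1\to M$, which splits $M$. The same holds with $\rho_1$ and $\rho_2$ interchanged. Consequently each $\Theta/\varpi^j$ is canonically the direct sum of a part with constituents $\rho_1$ and a part with constituents $\rho_2$. Passing to the limit we decompose $\Pi$, which is a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{finite}, $\Theta/\varpi$ has finite length.

Suppose that $\Pi$ is a subquotient of $\Ind\psi$, and write $\bar\psi=\chi_1\otimes\chi_2\omega^{-1}$. Then $(\Theta/\varpi)^{ss}$ embeds into $(\Ind\bar\psi)^{ss}$, so (ii) holds and $d(\Theta/\varpi)\le1$. Every $\pi\{\chi_1',\chi_2'\}$ has weight $2$, so any embedding as in (ii) is proper.

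Suppose that $\Pi$ is not ordinary. By Lemma \ref{infinite}, $A$ and $C$ are finite, and they remain so after a finite extension of $L$. Apply Proposition \ref{shape} over an extension whose residue field $k'$ splits the constituents of $\Theta/\varpi$. Either (i) holds, or
$$(\Theta\otimes_\OO k')^{ss}\cong\pi\{\chi_1,\chi_2\}\qquad\text{with }\chi_1,\chi_2:\Qp^\times\to k'^\times.$$
In the second case, applying $\Ord$ to the infinite dimensional constituents gives the characters $\chi_1\otimes\chi_2\omega^{-1}$ and $\chi_2\otimes\chi_1\omega^{-1}$. So these constituents determine the unordered pair $\{\chi_1,\chi_2\}$. It follows that no embedding as in (ii) is proper, and that the pair is stable under $\Gal(k'/k)$.

If both characters take values in $k$, then (ii) holds. Otherwise they are distinct, take values in the quadratic extension $l$ of $k$, and are conjugate. Smooth mod $p$ characters of $\Zp^\times$ take values in $\mathbb F_p^\times$, so $\chi_1\chi_2^{-1}$ is unramified and non-trivial. The two principal series in $\pi\{\chi_1,\chi_2\}$ are then irreducible and non-isomorphic, and $\Gal(l/k)$ interchanges them. Hence $\Theta/\varpi$ is irreducible. Moreover $\Theta\otimes_\OO l$ contains one of the two principal series, and therefore both. This is case (iii).
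\end{proof}

\begin{proof}[Proof of Corollary \ref{dimV}]
The functor $\VV$ is exact and commutes with finite extension of scalars, and $\dim_k\VV(\rho)=d(\rho)$ for split irreducible $\rho$ \cite[Ch.~IV, \S VII.4]{colmez}. So $\dim_L\VV(\Pi)=\dim_k\VV(\Theta/\varpi)$ is the weight of $\Theta\otimes_\OO k'$ for large $k'$. We have just seen that this weight is at most $1$ if $\Pi$ is ordinary, and is $2$ otherwise.
\end{proof}

\end{document}
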